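\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{deff}[thm]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\Hh}{\mathbb H^2}
\newcommand{\PSL}{\widetilde{\rm PSL}_2(\mathbb R,\tau)}
\newcommand{\vh}[1]{\langle #1\rangle}
\newcommand{\Cc}{\mathcal C}
\newcommand{\Mc}{\mathcal M}
\newcommand{\nb}{\overline\nabla}
\DeclareMathOperator{\Flux}{Flux}
\DeclareMathOperator{\Per}{Per}

\begin{document}
\title{\bfseries Uniqueness of minimal annuli in $\PSL$\\ via a continuity method}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that two ultraparallel vertical planes of $\PSL$ at distance less than $2\ln(\sqrt2+1)$ are the asymptotic planes of exactly one immersed minimal annulus, up to vertical translation. This holds for every $\tau$, with no assumption of embeddedness, symmetry or index. The annulus is invariant under three half-turns, has Morse index one, and is nondegenerate modulo vertical translations. Since the ambient space has no reflections, the proof relies on a maximum principle for a transform of Jacobi fields.
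\end{abstract}

\section{Introduction}

The homogeneous $3$-manifolds $\mathbb E(\kappa,\tau)$ fiber over the simply connected surface of curvature $\kappa$, with geodesic fibers and bundle curvature $\tau$. We consider the case $\kappa=-1$, denoted by $\pi:\PSL\to\Hh$. For $\tau=0$ this is the product $\Hh\times\R$. The preimage $\gamma\times\R$ of a complete geodesic is a flat minimal surface, called a vertical plane.

In $\Hh\times\R$, Pyo \cite{Pyo} and Morabito and Rodr\'iguez \cite{MR} found minimal annuli asymptotic to two vertical planes, the horizontal catenoids. Hauswirth, Nelli, Sa Earp and Toubiana \cite{HNST} characterized them by their ends, using Alexandrov reflection. Mart\'in, Mazzeo and Rodr\'iguez \cite{MMR} studied their Jacobi fields in order to glue them. For $\tau\ne0$, Daniel and Hauswirth \cite{DH} obtained analogous annuli in Heisenberg space, and Collin, Hauswirth and Nguyen \cite{CHN} constructed them in $\PSL$ by a variational method. The latter have finite total curvature by \cite{HMR}.

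\begin{deff}\label{def}
Let $\gamma_1,\gamma_2$ be ultraparallel geodesics of $\Hh$. A \emph{minimal annulus asymptotic to $\gamma_1\times\R$ and $\gamma_2\times\R$} is a proper minimal immersion of $\mathbb S^1\times\R$ whose $i$-th end is the normal graph, over the complement of a compact subset of $\gamma_i\times\R$, of a function tending to $0$ at infinity.
\end{deff}

We write $d=\operatorname{dist}(\gamma_1,\gamma_2)>0$ and $d_0=2\ln(\sqrt2+1)$.

\begin{thm}[{\cite[Theorem 1.2 a) and Proposition 1.3]{CHN}}]\label{chn}
A minimal annulus asymptotic to $\gamma_1\times\R$ and $\gamma_2\times\R$ exists if and only if $d<d_0$.
\end{thm}

The annuli of \cite{CHN} come from two successive extractions of subsequences. The construction does not tell how many annuli there are, whether they are symmetric, or whether they vary continuously with $d$. The method of \cite{HNST} is not available, because every isometry of $\PSL$ preserves the orientation when $\tau\neq0$. Our main result answers these questions. We denote by $N$ the unit normal of a surface, by $\xi$ the unit vertical Killing field, and we put $\nu=\vh{N,\xi}$.

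\begin{thm}\label{main}
Let $\tau\in\R$ and $0<d<2\ln(\sqrt2+1)$. Up to vertical translation, there is exactly one minimal annulus $\Sigma_{\tau,d}$ in $\PSL$ asymptotic to $\gamma_1\times\R$ and $\gamma_2\times\R$. Moreover:
\begin{itemize}
\item[a)] it is embedded, and invariant under the half-turns about three mutually orthogonal geodesics through a point, one of them vertical;
\item[b)] it has Morse index one, and its bounded Jacobi fields are the multiples of $\nu$;
\item[c)] it depends smoothly on $(\tau,d)$, and for each $\tau$ its flux $F$ is a diffeomorphism from $(0,d_0)$ onto $(0,+\infty)$.
\end{itemize}
\end{thm}

Here $F=\int_\Gamma\vh{K,\eta}$, where $K$ is the Killing field of the translations along the common perpendicular from $\gamma_1$ to $\gamma_2$, $\Gamma$ is an essential simple loop of the annulus, and $\eta$ is its conormal towards the second end. Put $u=\vh{K,N}$. When the surface moves with a Jacobi field $w$ as normal velocity, the derivative of $F$ is
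\[
\Per(w)=\int_\Gamma(u\,\partial_\eta w-w\,\partial_\eta u).
\]
The central step says that no annulus has a nontrivial infinitesimal deformation with constant flux, even if the planes are allowed to move apart.

\begin{thm}\label{lin}
Let $\Sigma$ be as in Definition \ref{def}, and let $r$ be the distance to an origin in each asymptotic plane. Let $w$ be a Jacobi field with $w=c_iu+O(e^{-r/2})$ on the $i$-th end, for some constants $c_1,c_2$. If $\Per(w)=0$, then $w$ is a linear combination of $u$ and $\nu$.
\end{thm}

Together with a compactness theorem, this lets us deform any annulus to $\tau=0$, where \cite{HNST} applies. Genus zero is essential in our argument. We do not decide whether two-ended examples of positive genus exist for $\tau\ne0$, and we do not treat the annuli with boundary of \cite[Theorem 1.2 b), c)]{CHN}.

Several tools come from earlier work. The continuity scheme is that of Meeks and White \cite{MW}. Counting tangencies with minimal foliations goes back to Rad\'o, and its use with the Mo--Osserman theorem to bound the curvature is taken from \cite{CHN}. The analysis of the ends follows \cite{MMR}. Corollary \ref{three} is a standard fact of anti-de Sitter geometry, see \cite{Mess}. The potentials of Section \ref{s4} are classical Moutard transforms; for conjugate Jacobi fields in nondegeneracy questions see \cite{MoRos,KKR}. Coordinates made of an angle and its weighted conjugate also appear in the work of Parise and Zhu \cite{PZ} on free boundary annuli. They use a monotone element of the kernel, while we use a barrier with corners at the ends.

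Section \ref{s2} describes the ends and the flux. Section \ref{s3} studies the curve along which the tangent plane is vertical. Theorem \ref{lin} is proved in Section \ref{s4}, compactness in Section \ref{s5}, and Theorem \ref{main} in Section \ref{s6}. Local computations are collected in Section \ref{s7}.

\section{Minimal annuli asymptotic to two vertical planes}\label{s2}
\subsection{The Riemannian manifold $\PSL$}

We view $\Hh$ as the future unit hyperboloid of $\R^{2,1}$, where $\vh{X,X}=X_1^2+X_2^2-X_3^2$. Put
\[
o(x)=(\sinh x,0,\cosh x),\qquad e(x)=(\cosh x,0,\sinh x),\qquad B=(0,1,0).
\]
Our model of $\PSL$ is $\R^3$ with
\[
g_\tau=\cosh^2y\,dx^2+dy^2+(dz+2\tau\sinh y\,dx)^2,\qquad
\pi(x,y,z)=\cosh y\;o(x)+\sinh y\;B .
\]
Thus $\xi=\partial_z$. The half-turns $R_x(x,y,z)=(x,-y,-z)$, $R_z(x,y,z)=(-x,-y,z)$ and $R_xR_z$ are isometries. With the identity they form a group $G$.

We identify horizontal vectors with their projections in $T\Hh\subset\R^{2,1}$ and write $JY=\xi\times Y$. For lifts $Y,Z$ of vector fields of $\Hh$,
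\begin{equation}\label{conn}
\nb_YZ=\nabla^{\Hh}_YZ+\tau\vh{JY,Z}\xi,\qquad \nb_Y\xi=\nb_\xi Y=-\tau JY .
\end{equation}
For $X\in\R^{2,1}$ let $X^\top$ be its component tangent to $\Hh$. By \eqref{conn},
\[
K_X=-JX^\top+2\tau\vh{X,\pi}\,\xi
\]
is a Killing field commuting with $\xi$, and $K_B=\partial_x$. Modulo $\xi$ and up to sign, the bracket of these fields is the Lorentzian cross product.

On an oriented minimal surface $\Sigma$ we put $f=\pi|_\Sigma$ and $n=d\pi(N)\in\R^{2,1}$, so that $\vh{n,f}=0$ and $\vh{n,n}=1-\nu^2$. Each $X\in\R^{2,1}$ gives three functions
\[
\phi_X=\vh{X,f},\qquad \zeta_X=\vh{X,n},\qquad u_X=\vh{K_X,N}=\vh{X,Jn+2\tau\nu f}.
\]
The functions $u_X$ and $\nu$ are in the kernel of the Jacobi operator $L=\Delta+|A|^2+\operatorname{Ric}(N,N)$. Let $j=N\times\cdot$, and let $*$ be the corresponding rotation of $1$-forms. In Section \ref{s7} we check that
\begin{gather}
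\Delta\phi_X+2\tau\nu\,d\phi_X(JN)=(1+\nu^2)\phi_X,\label{phi}\\
d\zeta_X=*(u_X\,d\nu-\nu\,du_X).\label{zeta}
\end{gather}
In particular $\phi_X$ has no positive local maximum and no negative local minimum.

\subsection{The ends and the flux}

From now on $\Sigma$ is as in Definition \ref{def}. After an isometry, $\gamma_i=\{x=x_i\}$ with $x_1=-d/2$ and $x_2=d/2$. Then $K=K_B$ and $u=u_B$. We put $\zeta=\zeta_B$, $\epsilon_1=1$, $\epsilon_2=-1$ and
\[
\gamma_i(s)=\cosh s\;o(x_i)+\sinh s\;B,\qquad n_i=\epsilon_ie(x_i),\qquad
\phi_i=\phi_{n_i}=\epsilon_i\cosh y\sinh(x-x_i).
\]
Let $(s,\sigma,t)$ be Fermi coordinates about $\gamma_i\times\R$, with $(s,t)=(y,z)$ on the plane and $\sinh\sigma=\phi_i$. The metric is $\cosh^2\sigma\,ds^2+d\sigma^2+(dt\pm2\tau\sinh\sigma\,ds)^2$. The $i$-th end is a graph $\sigma=v(s,t)$, with area element
\[
W=\sqrt{\cosh^2v\,(1+v_t^2)+(v_s\mp2\tau v_t\sinh v)^2}.
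\]
Write $s+it=re^{i\varphi}$ and $\omega=r^{-1/2}e^{-r}$.

\begin{lem}\label{ends}
We have $x_1<x<x_2$ on $\Sigma$. On each end, $v$ and all its derivatives are $O(\omega)$, and there is a smooth function $a(\varphi)>0$ such that
\[
\omega^{-1}(v,v_s,v_t)\longrightarrow a\,(1,-\cos\varphi,-\sin\varphi)\quad\text{in }C^1(\mathbb S^1)\text{ as }r\to\infty .
\]
\end{lem}

\begin{proof}
The function $\phi_i$ tends to $0$ on the $i$-th end and is positive far out on the other. By \eqref{phi} and the strong maximum principle, $\phi_i>0$. In particular $v>0$.

Regard $W$ as a function of $v$ and $p=Dv$. We have $p\cdot W_p\ge W-\cosh v$, $|W_p|\le C$ and $|W_v|\le CW$. Test the Euler--Lagrange equation with $\chi^2v$, where $\chi$ is a fixed cutoff function translated to infinity. This gives $\int\chi^2(W-1)\to0$. By Allard's regularity theorem, all derivatives of $v$ tend to $0$.

The equation reads $\Delta v-v=Q(v,Dv,D^2v)$, with the flat Laplacian and with $Q$ smooth and vanishing to second order at $0$. We view it as a linear equation whose coefficients tend to those of $\Delta-1$. The Harnack and Schauder estimates give $|D^kv|\le C_kv$, hence $|\Delta v-v|\le Cv^2$. Comparison with the supersolution $e^{-3r/4}$ gives $v=O(e^{-3r/4})$. Since $\Delta\omega=(1+\frac1{4r^2})\omega$, the function $\omega$ is then a subsolution for large $r$. So $v\ge c\,\omega$ with $c>0$.

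Extend $v$ smoothly to $\R^2$. Then $v$ is the convolution of $g=v-\Delta v$ with the Green function of $1-\Delta$, which is asymptotic to $c'\omega$ with $c'>0$. The function $g$ and its derivatives are $O(e^{-3r/2})$. Therefore $v/\omega$ converges uniformly to
\[
a(\varphi)=c'\int_{\R^2}e^{s\cos\varphi+t\sin\varphi}g(s,t)\,ds\,dt\ \ge c .
\]
The convolution commutes with $\partial_s$, $\partial_t$ and $\partial_\varphi$. Applying the same formula to the derivatives and integrating by parts gives the remaining assertions.
\end{proof}

On the $i$-th end take $N$ pointing towards increasing $\sigma$. Then $\nu=-v_t\cosh v/W$ and
\begin{equation}\label{exp}
n=n_i+v\gamma_i-v_s\gamma_i'+O(\omega^2),\qquad Jn+2\tau\nu f=\epsilon_i\gamma_i'+O(\omega).
\end{equation}
The errors are measured in the frame $(\gamma_i,\gamma_i',n_i)$, and these expansions can be differentiated. Since $\omega\cosh s\to0$, we have $n\to n_i$ in $\R^{2,1}$. So $n$ extends continuously to the sphere $\overline\Sigma=\Sigma\cup\{\infty_1,\infty_2\}$.

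Near $\infty_i$ the set $\{\nu=0\}$ consists of two regular arcs, along which $\varphi\to0$ and $\varphi\to\pi$, and $\nu$ changes sign across them. By \eqref{exp} and Lemma \ref{ends},
\begin{equation}\label{sign}
\zeta\text{ has the sign of $s$ on these two arcs.}
\end{equation}

For a Killing field $Y$, the number $\Flux(Y)=\int_\Gamma\vh{Y,\eta}$ does not depend on $\Gamma$.

\begin{lem}\label{flux}
We have $\Flux(K_X+c\xi)=F\vh{X,B}$ and $\Per(u_X)=\Per(\nu)=0$.
\end{lem}

\begin{proof}
On the $i$-th end, $\xi=\partial_t$ and $K_{n_i}=\pm\partial_s$. Their fluxes through the circle of radius $r$ are $O(r\omega)$, hence zero. Since $n_1$ and $n_2$ span $B^\perp$, the first formula follows. By \eqref{bracket} below, $\Per(u_X)=-\Flux([K_B,K_X])$. This vanishes because the cross product of $B$ and $X$ is orthogonal to $B$. Similarly $\Per(\nu)=0$.
\end{proof}

We will use the following description of the case $\tau=0$.

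\begin{thm}[{\cite{Pyo,MR,HNST}; see also \cite[\S1]{HMR} and \cite[\S2]{MMR}}]\label{prod}
For $\tau=0$, the annuli of Definition \ref{def} are the horizontal catenoids. They are embedded. In the position chosen above and modulo vertical translations, they are parametrized bijectively by the length $\ell\in(0,+\infty)$ of the neck $\Sigma\cap\{x=0\}$. After a vertical translation, each is symmetric with respect to $\{x=0\}$, $\{y=0\}$ and $\{z=0\}$, and each open half cut out by one of these planes is transverse to a Killing field.
\end{thm}

\section{Tangent geometry of the annulus}\label{s3}
\subsection{Vertical tangent planes}

Let $\Cc=\{\nu=0\}\cup\{\infty_1,\infty_2\}$. On $\Cc$ the vector $n$ is unit and spacelike, so it defines a geodesic $n^\perp\cap\Hh$. Its endpoints $b_\pm=[f\pm Jn]\in\partial_\infty\Hh$ depend only on $n$, hence are continuous on $\Cc$.

Where $m=|\nabla\nu|\ne0$, we parametrize $\Cc$ by arclength in the direction $j\nabla\nu$. The tangent plane is vertical, so $f'=\kappa Jn$ for some function $\kappa$, which may vanish or change sign. By \eqref{zeta},
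\begin{equation}\label{frenet}
f'=\kappa Jn,\qquad n'=mJn,\qquad (Jn)'=\kappa f-mn .
\end{equation}
Hence $(f\pm Jn)'=\pm\kappa(f\pm Jn)\mp mn$. So both $b_+$ and $b_-$ turn strictly counterclockwise.

\begin{prop}\label{fold}
The set $\Cc$ is a Jordan curve of $\overline\Sigma$, $\nabla\nu\neq0$ on $\Cc\cap\Sigma$, and $b_\pm:\Cc\to\partial_\infty\Hh$ are homeomorphisms. Moreover
\begin{equation}\label{acausal}
\vh{n(p),n(q)}<1\qquad\text{for all distinct }p,q\in\Cc .
\end{equation}
\end{prop}

\begin{proof}
Let $V$ be a null vector such that $[V]$ is not an endpoint of $\gamma_1$ or $\gamma_2$. The field $JV^\top$ is normal to the foliation by the vertical planes over the geodesics issuing from $[V]$. Its component tangent to $\Sigma$ vanishes exactly at the points of $\Cc$ where $b_+=[V]$ or $b_-=[V]$. These are tangencies of $\Sigma$ with a minimal foliation, so they are isolated and of negative index. On the $i$-th end,
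\[
\vh{JV^\top,\partial_sf}\longrightarrow\epsilon_i\vh{V,n_i}\ne0,
\]
so the tangent field has index $2$ at $\infty_i$. By the Poincar\'e--Hopf theorem on $\overline\Sigma$, there are at most two tangencies.

The set $\Cc$ is a finite graph, oriented as the boundary of $\{\nu<0\}$. It is therefore a union of oriented simple cycles with no common edge. On each cycle $b_+$ and $b_-$ are strictly monotone, so both have degree at least one. Note that $b_+\neq b_-$ at each point. Taking $[V]$ generic, we see that there is only one cycle and that both degrees equal one. A critical zero of $\nu$ would be a vertex of valence at least four, so there is none.

Let $I(p)$ be the closed arc of $\partial_\infty\Hh$ going counterclockwise from $b_-(p)$ to $b_+(p)$. It bounds the half-plane $\{\vh{\cdot,n(p)}\ge0\}$. From $p$ to $q$, both endpoints advance by an angle in $(0,2\pi)$, so $I(p)$ and $I(q)$ are not nested. This is equivalent to \eqref{acausal}.
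\end{proof}

Since $\vh{n_1,-n_2}=\cosh d>1$, we can and do choose $N$ so that $n(\infty_i)=n_i$ for both ends.

\begin{cor}\label{three}
If $X\ne0$ and $\zeta_X$ takes the value $c$ at three points of $\Cc$, then $\vh{X,X}<c^2$.
\end{cor}

\begin{proof}
Give $\R^{2,1}\times\R$ the quadratic form $\vh{X,X}-c^2$, of signature $(2,2)$. The three vectors $(n,1)$ are null, and their mutual products are negative by \eqref{acausal}. Their Gram matrix has zero trace and negative determinant, hence signature $(2,1)$. The vector $(X,c)$ is orthogonal to them, so it has negative square.
\end{proof}

Let $\alpha\in[0,\pi/2]$ be the angle between $\Sigma$ and the planes $\{x=\text{const}\}$.

\begin{cor}\label{levels}
The function $x$ has no critical point on $\Sigma$, and each level $\Gamma_c=\Sigma\cap\{x=c\}$, $x_1<c<x_2$, is a single essential loop. If $\sin\alpha\le(2+4|\tau|)^{-1}$ along $\Gamma_c$, then
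\begin{equation}\label{lower}
F\ge\frac12\int_{\Gamma_c}\cosh y\,\sin\alpha .
\end{equation}
In particular $F>0$.
\end{cor}

\begin{proof}
At a critical point we would have $\nu=0$ and $n=\pm e(x)$. This contradicts \eqref{acausal} with $q=\infty_1$ or $q=\infty_2$. So $x:\Sigma\to(x_1,x_2)$ is a proper submersion, which proves the first assertion.

Write $\eta=\sin\alpha\;e(c)+\cos\alpha\;\mu$, where $\mu$ is a continuous unit normal of $\Gamma_c$ in the plane $\{x=c\}$. We have $K=\cosh y\;e(c)+2\tau\sinh y\;\xi$, and $\int_{\Gamma_c}\sinh y\,\vh{\xi,\mu}=\pm\oint\sinh y\,dy=0$. Hence
\[
F=\int_{\Gamma_c}\cosh y\sin\alpha-2\tau\sinh y\,(1-\cos\alpha)\vh{\xi,\mu}.
\]
Now \eqref{lower} follows from $1-\cos\alpha\le\sin^2\alpha$. It applies when $c$ is close to $x_1$, so $F>0$.
\end{proof}

\subsection{Osculating Killing fields}

Let $\mathcal K$ be the space of the Jacobi fields $u_X+c\nu$. It has dimension $4$: if $u_X+c\nu\equiv0$, then by \eqref{exp} $X$ is orthogonal to $o(x_1)$, $o(x_2)$ and $B$, so $X=0$ and $c=0$. Thus at each point $p\in\Sigma$ some nonzero element of $\mathcal K$ has a \emph{double zero}, meaning that it vanishes together with its differential.

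\begin{lem}\label{osc}
This element is unique up to a factor. It can be written $u_P+c\nu$, where $P=P(p)$ is continuous in $p$ and
\begin{equation}\label{P}
\vh{P,f}=-1,\qquad \vh{P,P}<\vh{P,n}^2 .
\end{equation}
On $\Cc\cap\Sigma$ we have $P=f-(\kappa/m)\,n$.
\end{lem}

\begin{proof}
Let $u_X+c\nu\not\equiv0$ have a double zero at $p$. By Proposition \ref{fold}, $X\neq0$. We claim that $\vh{X,X}<\vh{X,n(p)}^2$.

If $p\in\Cc$, then \eqref{frenet} gives $\vh{X,Jn}=\vh{X,\kappa f-mn}=0$. So $X$ is proportional to $f-(\kappa/m)n$, and the claim holds.

Otherwise $p$ lies in one of the two Jordan domains bounded by $\Cc$. By \eqref{zeta}, $\operatorname{div}(\nu^{-2}\nabla\zeta_X)=0$ in this domain and $d\zeta_X(p)=0$. We use Rad\'o's argument. Unless it vanishes identically, $\zeta_X-\zeta_X(p)$ has at least four sectors of alternating signs at $p$. By the maximum principle, each sector is joined to $\Cc$ by a path on which the function keeps its strict sign. So the function has at least four zeros on $\Cc$, and Corollary \ref{three} gives the claim.

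By the Cauchy--Schwarz inequality, no vector orthogonal to $f(p)$ satisfies the claim. Hence the admissible $X$ form a line transverse to $f(p)^\perp$. The map sending an element of $\mathcal K$ to its $1$-jet at $p$ therefore has rank $3$, and its kernel varies continuously.
\end{proof}

Let $V_\pm=(\pm1,0,1)$, so that $2o(x)=e^xV_++e^{-x}V_-$.

\begin{prop}\label{empty}
The set $\mathcal Z=\{p\in\Sigma:\vh{P,V_+}\ge0\text{ and }\vh{P,V_-}\ge0\}$ is empty.
\end{prop}

\begin{proof}
We first show that $\mathcal Z$ is compact. The vector
\[
P-\frac{\vh{P,n}}{1+|\nu|}\,n
\]
has square $\vh{P,P}-\vh{P,n}^2<0$, and its product with $f$ is $-1$. So it is future timelike. Suppose that points of $\mathcal Z$ tend to $\infty_i$, and let $X\neq0$ be a limit of the vectors $P$ divided by their Euclidean norms. Then $X-\vh{X,n_i}n_i$ lies in the closed future cone. Its product with $o(x_i)$ is $\vh{X,o(x_i)}\ge0$, so it is zero. Thus $X$ is a multiple of $e(x_i)$. This is impossible, since $\vh{e(x_i),V_+}$ and $\vh{e(x_i),V_-}$ have opposite signs.

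On $\mathcal Z$ the vector $P$ is spacelike. Otherwise it would be future causal by \eqref{P}, and then $\vh{P,V_++V_-}<0$. For spacelike $X$ put
\[
T(X)=\vh{X,o(0)}/\sqrt{\vh{X,X}} .
\]
Suppose that $\mathcal Z\ne\emptyset$. Let $p_0$ maximize $T(P)$ on $\mathcal Z$, and put $P_0=P(p_0)$, $f_0=f(p_0)$. The orthogonal projection of $f_0$ to $P_0^\perp$ is future timelike, so $dT_{P_0}(-f_0)>0$. Also $\vh{-f_0,V_\pm}>0$. We therefore get a contradiction if we find $p_k\to p_0$ such that $P(p_k)$ is a positive multiple of
\begin{equation}\label{move}
P_0-\delta_k\,(f_0+o(1)),\qquad \delta_k\to0^+ .
\end{equation}

Let $w_0=u_{P_0}+c\nu$ have a double zero at $p_0$. The field $w_1=u_{f_0}+2\tau\nu$ vanishes at $p_0$. This zero is not double, because $f_0$ is not proportional to $P_0$. Since $\mathcal K$ realizes every $1$-jet, we can choose $w_2,w_3\in\mathcal K$ with $w_3(p_0)\neq0$ such that $q=(q_1,q_2)=(w_1/w_3,w_2/w_3)$ is a chart centered at $p_0$. Put $g=w_0/w_3$. For each fixed $q$, the element
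\[
w_0-\partial_1g(q)\,w_1-\partial_2g(q)\,w_2-\big(g(q)-q\cdot Dg(q)\big)\,w_3
\]
of $\mathcal K$ has a double zero at $q$.

Up to a linear change of variables, the leading term of $g$ is a harmonic polynomial of degree $l\ge2$. So $|Dg|$ is comparable to $|q|^{l-1}$, and $Dg$ has nonzero winding number on small circles. Hence there are points $p_k\to p_0$ at which $\partial_2g=0$ and $\delta_k:=\partial_1g>0$. At these points $g-q\cdot Dg=O(|q|^l)=o(\delta_k)$. This gives \eqref{move}. The multiple is positive by the continuity of $P$.
\end{proof}

\begin{cor}\label{poles}
The function $u+i\nu$ has exactly two zeros $p_+,p_-$, and $\zeta(p_+)>0>\zeta(p_-)$. Near each of them $(u,\nu)$ is a chart. On $\Sigma'=\Sigma\setminus\{p_\pm\}$, writing $u+i\nu=\rho e^{i\theta}$, we have
\[
d\zeta=\rho^2*d\theta\ne0 .
\]
\end{cor}

\begin{proof}
By Corollary \ref{three}, $\zeta$ vanishes on $\Cc$ only at $\infty_1$ and $\infty_2$. By \eqref{sign}, it has opposite signs on the two arcs of $\Cc\cap\Sigma$. By \eqref{frenet}, $\zeta'=mu$.

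At a point of $\Cc$ where $u=0$ we have $n=\epsilon(\sinh y\;o(x)+\cosh y\;B)$ with $\epsilon=\pm1$. Put $\Lambda=\cosh y-\epsilon(\kappa/m)\sinh y$. At this point
\[
\zeta=\epsilon\cosh y,\qquad u'=-\epsilon m\Lambda,\qquad \vh{P,V_\pm}=\Lambda\vh{o(x),V_\pm}.
\]
Since $\vh{o(x),V_\pm}<0$, Proposition \ref{empty} gives $\Lambda>0$. So every critical point of $|\zeta|$ on either arc is a nondegenerate maximum, and each arc contains exactly one. There $u'\ne0$, so $(u,\nu)$ is a chart.

The formula for $d\zeta$ is \eqref{zeta}. A zero of $d\theta$ would be a double zero of a nontrivial combination of $u$ and $\nu$. Then $P$ would be a multiple of $B$, and the point would belong to $\mathcal Z$.
\end{proof}

\section{Jacobi fields with zero period}\label{s4}
\subsection{A transform of Jacobi fields}

Let $w$ be a Jacobi field. The forms $*(w\,d\nu-\nu\,dw)$ and $*(w\,du-u\,dw)$ are closed. Suppose that they are exact:
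\[
dZ_1=*(w\,d\nu-\nu\,dw),\qquad dZ_2=*(w\,du-u\,dw).
\]
Adding $u$ to $w$ adds $\zeta$ to $Z_1$, and adding $\nu$ subtracts $\zeta$ from $Z_2$. Since $\zeta(p_+)\ne\zeta(p_-)$, we can add a combination of $u$ and $\nu$ to $w$ so that $Z_1=Z_2=0$ at both $p_+$ and $p_-$. We then call $w$ \emph{normalized}, and define its \emph{transform} on $\Sigma'$ by
\[
h=Z_1\cos\theta-Z_2\sin\theta .
\]

\begin{lem}\label{transform}
In the local coordinates $(\theta,\zeta)$ of $\Sigma'$,
\begin{equation}\label{h}
h_\zeta=w/\rho,\qquad h_{\theta\theta}+\rho^4h_{\zeta\zeta}+h=0 .
\end{equation}
Near $p_\pm$, in the polar coordinates $(\rho,\theta)$,
\begin{equation}\label{ray}
h(\rho,\theta)=\int_0^\rho (kw)(\rho',\theta)\,d\rho',
\end{equation}
where $k$ does not depend on $w$, has constant sign, and is bounded and bounded away from zero.
\end{lem}

\begin{proof}
Put $g=Z_1\sin\theta+Z_2\cos\theta$. Differentiating, we find
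\[
dh=-g\,d\theta+(w/\rho)\,d\zeta,\qquad dg=h\,d\theta-\rho^2*d(w/\rho).
\]
Thus $h_\theta=-g$ and $h_\zeta=w/\rho$. Since $*d\theta=\rho^{-2}d\zeta$ and $*d\zeta=-\rho^2d\theta$, we get $g_\theta=h+\rho^4h_{\zeta\zeta}$. This proves \eqref{h}.

Along a ray issuing from $p_\pm$ we have $\partial_\rho\zeta=k\rho$, where $k=-(du\wedge d\nu)(\partial_\rho,j\partial_\rho)$. This function has the stated properties because $(u,\nu)$ is a chart. Since $h\to0$ at $p_\pm$, \eqref{ray} follows.
\end{proof}

\subsection{A barrier}

By \eqref{sign} and $\zeta'=mu$, the function $\zeta$ is a coordinate on $\Cc$ near $\infty_i$, vanishing at $\infty_i$.

\begin{prop}\label{barrier}
There is a normalized $w_0\in\mathcal K$ with $w_0(p_\pm)\ne0$ whose transform $h_0$ extends to a continuous positive function on $\overline\Sigma\setminus\{p_\pm\}$. Along $\Cc$ near $\infty_i$,
\begin{equation}\label{corner}
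h_0=h_0(\infty_i)+\beta_i\zeta-\mu_i|\zeta|+o(\zeta),\qquad\text{with }\beta_i\in\R,\ \mu_i>0 .
\end{equation}
\end{prop}

\begin{proof}
Let $n_*$ be the point of the segment $[n(p_-),n(p_+)]\subset\R^{2,1}$ which is orthogonal to $B$. By \eqref{acausal}, $\vh{n_*,e(x_1)}<1$ and $\vh{n_*,e(x_2)}>-1$. So there is $x_0\in(x_1,x_2)$ with
\[
c_0:=\vh{n_*,e(x_0)}\in(-1,1).
\]
Choose $X=e(x_0)+\beta B$ such that $\zeta_X(p_+)=\zeta_X(p_-)$. The common value is $\vh{X,n_*}=c_0$. By \eqref{zeta} and Lemma \ref{flux}, both forms associated with $u_X$ are exact. For a suitable $c$, the field $w_0=u_X+c\nu$ is normalized, with $Z_1=\zeta_X-c_0$. At $p_\pm$ the vector $Jn$ is $e(x)$ or $-e(x)$, so $|w_0|=\cosh(x-x_0)\neq0$ there.

On the $i$-th end, \eqref{exp} gives
\[
\epsilon_iu=\cosh s+O(\omega\cosh s),\qquad
\epsilon_iw_0=\beta\cosh s+\sinh(x_i-x_0)\sinh s+O(\omega\cosh s).
\]
Hence $dZ_2=O(\cosh s)$, and radial integration gives $Z_2=O(r\cosh s)$. Since $\sin\theta=O(\omega/\cosh s)$, we get $Z_2\sin\theta\to0$. So $h_0$ is continuous at $\infty_i$, with
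\[
h_0(\infty_i)=\cosh(x_i-x_0)-\epsilon_ic_0>0 .
\]
Along $\Cc$ we have $dh_0=(w_0/\rho)\,d\zeta$, and $w_0/\rho\to\epsilon_i\beta\mp\sinh|x_i-x_0|$ as $s\to\pm\infty$. With \eqref{sign}, this proves \eqref{corner} for $\mu_i=\sinh|x_i-x_0|$.

It remains to prove positivity. Since $\vh{X,X}\ge1>c_0^2$, Corollary \ref{three} shows that $Z_1$ vanishes on $\Cc$ only at $p_\pm$. Each of the two arcs of $\Cc\setminus\{p_\pm\}$ contains one point $\infty_i$, and $h_0=\epsilon_iZ_1$ on that arc. So $h_0>0$ on both arcs. By \eqref{ray}, $h_0$ has constant sign in punctured neighborhoods of $p_\pm$, and this sign is therefore positive.

Thus $\{h_0\le0\}$ is a compact subset of $\Sigma\setminus\Cc$. On each component of $\Sigma\setminus\Cc$, the function $|\sin\theta|$ is a positive solution of the second equation of \eqref{h}. Hence $h_0/|\sin\theta|$ solves an elliptic equation without zero order term. By the strong maximum principle, $\{h_0\le0\}$ is empty.
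\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{lin}]
By elliptic estimates, $d(w-c_iu)=O(e^{-r/2})$. On the $i$-th end we therefore have
\[
*(w\,d\nu-\nu\,dw)=c_i\,d\zeta+O(e^{-r}),\qquad *(w\,du-u\,dw)=O(\cosh s).
\]
So the first form is exact, and $Z_1$ has a limit at each end. The second form is exact because $\Per(w)=0$. Normalizing $w$ preserves the hypotheses, and we must then show that $w=0$. As in the previous proof, the transform $h$ is continuous at $\infty_i$. Along $\Cc$,
\begin{equation}\label{smooth}
h=h(\infty_i)+\epsilon_ic_i\zeta+o(\zeta).
\end{equation}

By \eqref{ray}, $h/h_0$ extends continuously to $p_\pm$, with value $w(p_\pm)/w_0(p_\pm)$. So it is continuous on the sphere $\overline\Sigma$. Suppose $w\not\equiv0$. Then $h\not\equiv0$ by \eqref{h}. Changing the sign of $w$ if necessary, we have $M=\max h/h_0>0$.

The function $\tilde h=Mh_0-h\ge0$ is the transform of $\tilde w=Mw_0-w$. By \eqref{corner} and \eqref{smooth}, it has a concave corner along $\Cc$ at each $\infty_i$. In particular $\tilde h\not\equiv0$ and $\tilde w\not\equiv0$. We consider where the maximum is attained.
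\begin{itemize}
\item If it is attained in $\Sigma'$, the strong maximum principle for \eqref{h} gives $\tilde h\equiv0$.
\item If it is attained at $\infty_i$, then $\tilde h(\infty_i)=0$. The corner makes $\tilde h$ negative on one side of $\infty_i$.
\item If it is attained at $p_\pm$, then $\tilde w$ vanishes there. Its leading term is a nonconstant homogeneous harmonic polynomial, so it takes both signs. Thus $k\tilde w<0$ on an initial segment of some ray, and \eqref{ray} gives $\tilde h<0$ on that segment.
\end{itemize}
Each case is a contradiction.
\end{proof}

\section{Curvature estimate and compactness}\label{s5}

\begin{prop}\label{compact}
Let $\Sigma_k$ be annuli as in Section \ref{s2}, with parameters $\tau_k$ bounded and fluxes $F_k$ in a compact subset of $(0,+\infty)$. After vertical translations and extraction, $\tau_k\to\tau$, $d_k\to d>0$, and $\Sigma_k$ converges smoothly, as an immersion, to an annulus with parameters $(\tau,d)$. The ends of $\Sigma_k$ are graphs over the exterior of a fixed disk, with $|D^lv_k|\le C_le^{-3r/4}$, and the rest of $\Sigma_k$ has bounded intrinsic diameter.
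\end{prop}

\begin{proof}
All constants are independent of $k$, and we often omit this index.

\smallskip\noindent\textbf{1. The curvature is bounded.}
On each end $|A|\to\sqrt2\,|\tau_k|$. If the curvature is unbounded, then along a subsequence $|A|$ attains a maximum tending to infinity at a point $p_k$. Move $p_k$ to the origin by an isometry preserving $\xi$, and rescale by $|A|(p_k)$. A subsequence converges to a complete nonflat minimal immersion $M$ in $\R^3$.

The Gauss map of $M$ has nonzero local degree at every point. So each point where it equals a given horizontal vector produces a nearby point of $\Cc\subset\Sigma_k$ at which $b_+$ takes a prescribed value. Since $b_+$ is injective, the Gauss map takes each horizontal value at most once. In the same way, since $x$ has no critical point, it omits the two unit normals of the limit of the foliation $\{x=\text{const}\}$.

A complete minimal surface whose Gauss map takes five values only finitely often has finite total curvature \cite{MO}. So $M$ has total curvature $-4\pi$ and at least two ends. It is therefore a catenoid \cite{Oss}, with axis in the omitted direction. Its waist is a limit of closed level curves of $x$. These are essential by Corollary \ref{levels}, and before rescaling their lengths $\ell_k$ tend to $0$.

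Let $X$ be the unit vector $\partial_y$ at $\pi(p_k)$. Then $\vh{X,B}\ge1$, and $|K_X|\le2$ near $p_k$. Lemma \ref{flux} gives $F_k\le2\ell_k\to0$, a contradiction.

\smallskip\noindent\textbf{2. Two regions close to the planes.}
By step 1 and the Harnack inequality for \eqref{phi}, we have $|\nabla^l\phi_i|\le C_l\phi_i$ on $\Sigma$. The ambient gradient of $\phi_i$ is $\epsilon_i\cosh(x-x_i)\,e(x)+\phi_i\tanh y\,\partial_y$. Hence
\begin{equation}\label{angle}
\sin\alpha\le C\phi_i .
\end{equation}
Fix $\delta\in(0,1)$ so small that the following hold on $\{\phi_i\le2\delta\}$: we have $\sin\alpha\le(2+4|\tau|)^{-1}$, and $\Sigma$ is locally a normal graph over $\gamma_i\times\R$ with $|D^lv|\le C_lv$ and $\Delta v\ge\frac9{16}v$.

Consider the functions
\[
\psi_\pm=\frac{\cosh x\cosh y\mp\cosh(d/2)\sinh y}{\sinh(d/2)} .
\]
They are of the form $\phi_X$ with $X$ unit and spacelike, so each is the hyperbolic sine of the signed distance to a vertical plane. They are positive on $\gamma_1\cup\gamma_2$. By the maximum principle, $\psi_\pm\ge0$ on $\Sigma$. Define $x_*,y_*>0$ by
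\[
\sinh x_*=\sqrt{1-\delta^2}\,\sinh(d/2),\qquad \cosh y_*=\delta^{-1}\coth(d/2).
\]
Let $E_1=\Sigma\cap\{x\le-x_*\}$ and $E_2=\Sigma\cap\{x\ge x_*\}$. On the planes $\{|x|=x_*\}$ we have
\begin{equation}\label{leaf}
\psi_\pm=\delta\sinh(y_*\mp y).
\end{equation}
So $|y|\le y_*$ on $\partial E_i$. By Theorem \ref{chn}, $\cosh(d/2)<\sqrt2$. On $\partial E_i$ we obtain
\[
\phi_i\le\cosh y_*\,\frac{\delta^2\sinh^2(d/2)}{\sinh(d/2+x_*)}\le\delta\cosh(d/2)<2\delta .
\]
By the maximum principle, $\phi_i<2\delta$ on $E_i$. In particular \eqref{lower} applies to $\partial E_i$.

\smallskip\noindent\textbf{3. A local lower bound for the flux.}
Let $D(p)$ be the intrinsic unit disk about $p$. We claim that for each $R$ there is $c>0$ such that
\begin{equation}\label{local}
\int_{\partial E_i\cap D(p)}\sin\alpha\ge c\qquad\text{whenever }p\in\partial E_i\text{ and }|y(p)|\ge y_*-R .
\end{equation}
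Otherwise, move a sequence of offending points to the origin by isometries. The surfaces subconverge to a complete minimal immersion $M$, and the planes containing $\partial E_i$ to a vertical plane $S$.

The loop $\partial E_i$ is essential and the injectivity radius is bounded below. So arcs of $\partial E_i$ issuing from $p$ converge to a continuum of $M$, contained in $S$ and not reduced to a point. Since the integrals tend to $0$, $M$ is tangent to $S$ along this continuum. Tangencies of distinct minimal surfaces are isolated, so $M$ covers $S$. But by \eqref{leaf}, the planes contain points within distance $R+1$ of $p$ at which $\psi_+$ or $\psi_-$ equals $-\delta\sinh1$. This contradicts $\psi_\pm\ge0$ on $\Sigma_k$.

\smallskip\noindent\textbf{4. The planes stay apart and the neck stays bounded.}
At $p_+$ we have $\sin\alpha=1$. So $p_+\notin E_1\cup E_2$, and \eqref{angle} gives $\cosh y(p_+)\sinh d\ge1/C$. By the definition of $y_*$, it follows that $|y(p_+)|\ge y_*-R$ for a fixed $R$. The maximum principle for $\sinh y=\phi_B$ on $\Sigma\cap\{|x|\le x_*\}$ gives a point of $\partial E_1\cup\partial E_2$ with $|y|\ge y_*-R$. Then \eqref{lower} and \eqref{local} imply $F\ge c'\cosh y_*$.

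So $y_*$ is bounded, and $d$ is bounded away from $0$. Now \eqref{local} holds at every point of $\partial E_i$. By \eqref{lower}, the number of disjoint unit disks centered on $\partial E_i$ is bounded. Hence $\partial E_i$ has bounded diameter.

The normal projection $E_i\to\gamma_i\times\R$ is a proper local diffeomorphism. It sends $\partial E_i$ into a disk of bounded radius centered on $\{s=0\}$. Over the exterior of this disk it is a covering, of degree one by Definition \ref{def}. Comparison with $e^{-3r/4}$, with $r$ measured from the center of the disk, gives the stated decay.

The complement of the two exterior graphs is a compact annulus with boundary of bounded length. On it, $\phi=-\phi_{o(0)}\ge1$ is bounded by the maximum principle. For $\lambda=1+2\tau^2$, equation \eqref{phi} gives
\[
\Delta e^{\lambda\phi}\ge\lambda e^{\lambda\phi}\big(1-2|\tau||\nabla\phi|+\lambda|\nabla\phi|^2\big)\ge\tfrac12 .
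\]
By the divergence theorem, this annulus has bounded area. By step 1 it has bounded intrinsic diameter. After a vertical translation it lies in a fixed compact set, and both disks are at bounded height. The compactness theorem for immersions with bounded curvature and area concludes the proof.
\end{proof}

\section{The space of minimal annuli}\label{s6}

Let $\Mc$ be the set of pairs $(\tau,\Sigma)$, where $\Sigma$ is an annulus positioned as in Section \ref{s2} for some $d>0$, taken modulo reparametrizations and vertical translations. Convergence in $\Mc$ is the convergence described in Proposition \ref{compact}. Consider
\[
\Pi:\Mc\to\R\times(0,+\infty),\qquad \Pi(\tau,\Sigma)=(\tau,F).
\]

\subsection{Parametrization by the flux}

\begin{prop}\label{ift}
The map $\Pi$ is a local homeomorphism, and its local inverses are smooth families of annuli.
\end{prop}

\begin{proof}
Fix $(\bar\tau,\Sigma)\in\Mc$, with distance $\bar d$ and graph functions $v_1,v_2$. Choose maps $\iota_{\tau,d}:\Sigma\times(-\varepsilon,\varepsilon)\to\R^3$ depending smoothly on $(\tau,d)$ near $(\bar\tau,\bar d)$, with two properties. First, $\iota_{\bar\tau,\bar d}$ is a local diffeomorphism extending the given immersion. Second, far out on the $i$-th end, $\iota_{\tau,d}(s,t,\sigma)$ is the point with Fermi coordinates $(s,v_i+\sigma,t)$ for the metric $g_\tau$ and the plane $\{x=-\epsilon_id/2\}$.

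Let $\mathcal B^l$ be the space of functions $w$ on $\Sigma$ such that $e^{r/2}w$ is bounded in $C^{l,1/2}$, with $r$ extended smoothly to $\Sigma$. For small $w\in\mathcal B^2$, let $H$ be the trace of the second fundamental form of $p\mapsto\iota_{\tau,d}(p,w(p))$ for $g_\tau$. Let $F$ be the flux of $\partial_x$ through a fixed essential loop. Fix a smooth function $\chi\ge0$, not identically zero, with compact support in $\{\nu>0\}$. Since vertical planes are minimal,
\[
\Phi_\tau(d,w,\lambda)=\Big(H-\lambda\chi,\ F,\ \int_\Sigma w\chi\Big)\in\mathcal B^0\times\R^2
\]
is well defined, and it is smooth in all variables. The flux of $\xi$ through large circles tends to $0$, so each of these immersions satisfies $\int H\nu=0$. Hence $H=\lambda\chi$ forces $\lambda=0$. The same holds for the linearized equation.

The potential of $L$ tends to $-1$ on the ends, and $\Delta-1:\mathcal B^2\to\mathcal B^0$ is an isomorphism by the maximum principle. So $L:\mathcal B^2\to\mathcal B^0$ is Fredholm of index $0$, and so is the differential of $\Phi_{\bar\tau}$ at $(\bar d,0,0)$.

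Let $(\dot d,\dot w,\dot\lambda)$ be in its kernel. Then $\dot\lambda=0$, and the normal velocity is a Jacobi field equal to $-\frac12\epsilon_i\dot d\,u+O(e^{-r/2})$ on the $i$-th end. It has zero period by \eqref{dF} below. By Theorem \ref{lin} it is a combination of $u$ and $\nu$. Comparing the two ends gives $\dot d=0$, so it is a multiple of $\nu$. The condition $\int\dot w\chi=0$ then makes it zero.

The differential is thus an isomorphism. The implicit function theorem gives a unique small solution of $\Phi_\tau=(0,F,0)$ for each $(\tau,F)$ near $\Pi(\bar\tau,\Sigma)$, depending smoothly on $(\tau,F)$. Finally, the terms of a sequence converging to $(\bar\tau,\Sigma)$ are given by functions $w_k\to0$ in $\mathcal B^2$, because $3/4>1/2$. Small vertical translations arrange $\int w_k\chi=0$. So the sequence eventually belongs to this family.
\end{proof}

\begin{prop}\label{homeo}
The map $\Pi$ is a homeomorphism. Every annulus of $\Mc$ is embedded and, after a vertical translation, invariant under $G$.
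\end{prop}

\begin{proof}
By Propositions \ref{compact} and \ref{ift}, $\Pi$ is a proper local homeomorphism, hence a finite covering. The covering is trivial, since the base is simply connected. So $\Mc\cap\{\tau=0\}$ is a disjoint union of lines, one for each sheet. By Theorem \ref{prod}, the neck length $\ell$ is a continuous bijection from this set onto $(0,+\infty)$. The lines are sent to disjoint open intervals, so there is exactly one sheet.

Embeddedness is an open condition in $\Mc$, because the two ends stay a positive distance apart. It is also closed. Indeed, for a limit of embedded annuli, the set of multiple points is open and closed by the maximum principle, and it does not meet the ends far out. Since $\Mc$ is connected and the horizontal catenoids are embedded, all annuli are embedded.

The isometries $R_x$ and $R_z$ preserve the pair of planes and the number $F$. So each of them maps $\Sigma$ to a vertical translate of $\Sigma$. No nontrivial vertical translation preserves $\Sigma$. Since $R_z$ is an involution commuting with these translations, $R_z\Sigma=\Sigma$. Since $R_x$ reverses them, a suitable translate of $\Sigma$ is invariant under $R_x$.
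\end{proof}

\subsection{Index and uniqueness}

It remains to pass from the flux to the distance $d$. The essential spectrum of $-L$ is contained in $[1,+\infty)$. By the maximum principle on the ends, bounded Jacobi fields are $O(e^{-r/2})$, so they form the $L^2$ kernel of $L$.

Let $\lambda_1\le\lambda_2\le\cdots$ be the min-max values of $-L$. They are continuous on $\Mc$, because in the families of Proposition \ref{ift} the metrics and potentials vary continuously in the uniform norm. The function $\nu$ is in the kernel and changes sign, so $\lambda_1<0$ and $\lambda_2\le0$. We place $\Sigma$ so that it is $G$-invariant. The group $G$ preserves $N$, as one sees on the ends.

\begin{lem}\label{noinv}
No eigenfunction for $\lambda_2$ is $G$-invariant.
\end{lem}

\begin{proof}
Let $w$ be such a function. By Courant's theorem, the $G$-invariant sets $\{w>0\}$ and $\{w<0\}$ are connected. The map $R_x$ is a nontrivial holomorphic involution of the annulus preserving each end, so it is conjugate to the half-turn of $\mathbb S^1\times\R$. A path from $p$ to $R_xp$, followed by its image, is a loop of odd winding number. Hence each of the two sets contains an essential simple loop, and the other set lies on one side of that loop. It follows that $w\ge0$ near one end and $w\le0$ near the other. Since $R_z$ exchanges the ends, $w$ vanishes near them. This contradicts unique continuation.
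\end{proof}

\begin{prop}\label{index}
Every annulus of $\Mc$ has index one, and its bounded Jacobi fields are the multiples of $\nu$.
\end{prop}

\begin{proof}
Let $\mathcal U\subset\Mc$ be the closed set where $\lambda_2=0$. Suppose that at a point of $\mathcal U$ there is a bounded Jacobi field $w\notin\R\nu$. By Theorem \ref{lin}, $\Per(w)\ne0$. Along $\Sigma\cap\{x=0\}$, the map $R_x$ preserves both $u$ and $\eta$, and $R_z$ reverses both. So $\Per$ is $G$-invariant, and the average of $w$ over $G$ is nonzero. This contradicts Lemma \ref{noinv}.

Thus on $\mathcal U$ the kernel is $\R\nu$ and $\lambda_3>0$. At nearby points $\lambda_1<0<\lambda_3$ and $0$ is an eigenvalue, so $\lambda_2=0$. Hence $\mathcal U$ is open.

Now let $\tau=0$. We can choose an eigenfunction for $\lambda_2$ which is even or odd under each of the three reflections of Theorem \ref{prod}. By Lemma \ref{noinv}, it is odd under one of them. It is then a Dirichlet eigenfunction on a half of $\Sigma$ which carries a positive Jacobi field, so $\lambda_2\ge0$. Therefore $\mathcal U\neq\emptyset$. As $\Mc$ is connected, $\mathcal U=\Mc$.
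\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{main}]
By Propositions \ref{ift} and \ref{homeo}, the annuli form a single smooth family with parameters $(\tau,F)$, and $d$ is a smooth function of $(\tau,F)$.

Suppose that $\partial d/\partial F=0$ at some point. Differentiating the family with respect to $F$ then gives a bounded Jacobi field $w$ with $\Per(w)=1$. This contradicts Proposition \ref{index}, since $\Per(\nu)=0$. So for each $\tau$ the map $F\mapsto d$ is a diffeomorphism from $(0,+\infty)$ onto its image. By Theorem \ref{chn}, the image is $(0,d_0)$. This proves uniqueness and c). Assertions a) and b) follow from Propositions \ref{homeo} and \ref{index}.
\end{proof}

\section{Local calculus on minimal surfaces}\label{s7}

We write $S=\nb N$, and $Y^T$ for the component of $Y$ tangent to $\Sigma$.

\smallskip\noindent\emph{Equation \eqref{phi}.}
The ambient gradient of $\vh{X,\pi}$ is $X^\top$. For horizontal $Y$, \eqref{conn} gives
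\[
\nb_YX^\top=\phi_XY+\tau\vh{JY,X^\top}\xi,\qquad \nb_\xi X^\top=-\tau JX^\top .
\]
The ambient Hessian therefore has trace $2\phi_X$, and its value on $(N,N)$ is $(1-\nu^2)\phi_X+2\tau\nu\vh{Jn,X}$. On a minimal surface $\Delta\phi_X$ is the difference of these two quantities.

\smallskip\noindent\emph{Two Killing fields.}
Let $Y,Z$ be Killing fields with normal components $a,b$. The fields $Y^T$ and $Z^T$ preserve the area form of $\Sigma$. Cartan's formula then gives $[Y^T,Z^T]=j\nabla\vh{Y\times Z,N}$. The Killing equation gives $(\nb_NZ)^T=SZ^T-\nabla b$, hence
\[
(\nb_YZ)^T=\nabla_{Y^T}Z^T+b\,SY^T+a\,SZ^T-a\nabla b .
\]
Exchanging $Y$ and $Z$ and subtracting, we obtain
\begin{equation}\label{bracket}
a\nabla b-b\nabla a=j\nabla\vh{Y\times Z,N}-[Y,Z]^T .
\end{equation}
For $Y=\xi$ and $Z=K_X$ we have $[Y,Z]=0$ and $Y\times Z=X^\top$. This gives \eqref{zeta}.

\smallskip\noindent\emph{Variation of the flux.}
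Let $\Sigma$ move with velocity $wN$, and let $T$ be the unit tangent of $\Gamma$. The conormal varies by $\partial_\eta w\,N-w\vh{ST,\eta}T$. The logarithmic derivative of the length element is $w\vh{ST,T}=-w\vh{S\eta,\eta}$. Finally, $\vh{\nb_NK,\eta}=\vh{K,S\eta}-\partial_\eta u$. In the derivative of $\int_\Gamma\vh{K,\eta}$ the terms containing $S$ cancel, and
\begin{equation}\label{dF}
\dot F=\int_\Gamma(u\,\partial_\eta w-w\,\partial_\eta u)=\Per(w).
\end{equation}
A tangential velocity contributes nothing, since the flux on $\Sigma$ depends only on the homology class of $\Gamma$.

\end{document}
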